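\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Kps}{K_{\mathrm{ps}}}

\title[Triangles in even arrangements]{The Sharp Linear Term for Triangles\\ in Even Arrangements of Pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider affine arrangements of an even number $n$ of pseudolines with vertices of any multiplicity. Parpalak and Utkin found an infinite series with one triangle more than Blanc's bound $\lfloor n(n-5/2)/3\rfloor$ for simple arrangements, and conjectured that the excess is never larger. We disprove the conjecture: along an infinite sequence of even $n$ the excess is $n/18-o(n)$.

We also prove that no even arrangement has more than $n(n-7/3)/3$ triangles, so the constant $7/3$ is the best possible. For straight lines this bound gives the Kobon numbers $K(16)=72$ and $K(20)=117$. It also yields the maxima for even $n\le14$ without a computer search.
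\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An \emph{arrangement of $n$ pseudolines} is a family of $n$ unbounded simple curves in the affine plane, any two of which have one common point and cross at it. The \emph{multiplicity} $m(v)$ of a vertex is the number of pseudolines through it. A vertex is \emph{simple} if $m(v)=2$ and \emph{multiple} otherwise. Let $a_3$ be the number of bounded triangular faces, and $\Kps(n)$ its maximum. The maximum for straight lines is the Kobon number $K(n)\le\Kps(n)$. Parallel lines do not matter here, since a small change of the line at infinity removes them and keeps all bounded faces. As in~\cite{pu}, we state bounds in terms of the \emph{waste}
\[
w=n(n-2)-3a_3 .
\]

The general bound $w\ge0$ is stated by Felsner and Kriegel~\cite{fk} as an affine version of a theorem of Roudneff~\cite{r96}. A note of Cl\'ement and Bader~\cite{cb} lowers the resulting number of triangles by one for some residues of $n$. More is known when $n$ is even and all vertices are simple. Bartholdi, Blanc and Loisel~\cite{bbl} proved that then $w\ge n/3$. Blanc~\cite{blanc} improved this to $w\ge n/2$, which is attained infinitely often. Both proofs use simplicity.

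Parpalak and Utkin~\cite{pu} showed that multiple points break Blanc's bound for arbitrarily large $n$. Their main theorem gives arrangements of $n=6\cdot2^t+2$ straight lines with $w=n/2-1$, one triangle more than a simple arrangement can have. They conjectured that all even arrangements of pseudolines satisfy
\begin{equation}\label{eq:conj}
w\ge n/2-1,
\end{equation}
and confirmed this for $n\le14$ by exhaustive search. To our knowledge, no lower bound on $w$ that grows with $n$ was known in the presence of multiple points.

\subsection{Overview of results}

We determine the coefficient that should replace $1/2$ in \eqref{eq:conj}:
\begin{equation}\label{eq:main}
\liminf_{n\to\infty,\ n\text{ even}}\ \frac{n(n-2)-3\Kps(n)}{n}=\frac13 .
\end{equation}

Section~\ref{sec:series} constructs even arrangements of pseudolines with $w=n/3+o(n)$ (Theorem~\ref{thm:series}). They exceed Blanc's bound by $n/18-o(n)$ triangles, where the previous record was one, and so they refute \eqref{eq:conj}. We do not claim that they are stretchable.

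Section~\ref{sec:bound} proves $w\ge n/3$ for all even $n\ge4$ and arbitrary multiplicities (Theorem~\ref{thm:bound}). Thus the inequality of~\cite{bbl}, which is not sharp for simple arrangements, is true and asymptotically sharp for general ones. The proof also settles a question of~\cite{pu} on double segments and determines $K(16)$ and $K(20)$.

Several ingredients come from earlier work. The six-line pattern that saves waste is taken from the starting arrangement of~\cite{pu}. The move K below is the grouping of crossings used by Wood and by Parpalak and Utkin, see~\cite{pub}. The base arrangement is the classical doubling~\cite{har,r86,fr,bbl}, and we refine it by a Goldberg--Coxeter subdivision~\cite{dd}. The upper bound builds on the parity argument of~\cite{bbl}, on Roudneff's perturbation of triple points~\cite{r96}, and on the discharging in~\cite[Appendix~C]{pu}.

\section{An infinite series with waste $n/3+o(n)$}\label{sec:series}

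\begin{theorem}\label{thm:series}
For every $\varepsilon>0$ there are infinitely many even $n$ such that some arrangement of $n$ pseudolines has
\[
a_3\ge\frac{n\left(n-\frac73-\varepsilon\right)}{3}.
\]
\end{theorem}

We repeat the six-line pattern all along the line at infinity. The difficulty is to make all remaining crossings almost without waste. We first build a periodic neighborhood of the line at infinity whose only effect is to reverse large blocks of wires. We then insert it into an arrangement of parallel bundles, where exactly these reversals are missing.

\subsection{Strips and moves}

For the time being, two curves may cross more than once. The \emph{cost} of a vertex $v$ incident with $\tau(v)$ triangles is $m(v)(m(v)-1)-\tau(v)$. A simple vertex with two triangles costs nothing. The total cost of an arrangement is $n(n-1)-3a_3=w+n$.

A \emph{strip} is a horizontally periodic diagram of \emph{wires}, running from top to bottom, and of finitely many disjoint \emph{horizontal lines}, each crossing every wire once. One horizontal line, $\ell_\infty$, will become the line at infinity. Its crossings have no cost, and the faces along it are not counted as triangles.

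We read a strip downwards. A \emph{state} is the left-to-right order of the wires, divided into consecutive \emph{pairs} $(x,y)$. Normally the wires of a pair have just crossed, so that a face has opened between them. There are two moves.
\begin{itemize}
\item[K:] $(x,y)(z,t)\to(z,x)(t,y)$. First $y$ crosses $z$; then $x$ crosses $z$, and $y$ crosses $t$.
\item[H:] A new horizontal line crosses all wires. Then the right wire of each pair crosses the left wire of the next pair:
$\cdots(x,y)(z,t)\cdots\to\cdots(\,\cdot\,,x)(z,y)(t,\cdot\,)\cdots$.
\end{itemize}
Each move closes the faces of the pairs involved as triangles and leaves pairs that have just crossed. Hence the crossings inside a sequence of moves cost nothing.

Every wire has a \emph{type}, $a$ or $b$. A state is \emph{flat} if all its pairs have types $(b,a)$. If the wires of each type are numbered by their current order, the pairs of a flat state are $(b_{i+o},a_i)$, and we call $o$ the \emph{offset}. A move H increases the offset by one and does not permute the wires within a type.

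When the offset grows by $R$, the $a$-wires move on average $R$ positions to the right and the $b$-wires $R$ positions to the left. So the positions of the pairs shift by $R$ modulo $2$.

A crossing of wires of different types is \emph{regular} if the $a$-wire arrives from the left. Of two wires of the same type, call \emph{smaller} the one that is on the left at the top of the strip. Their crossing is \emph{regular} if the smaller wire arrives from the left. Successive crossings of any two wires are alternately regular and irregular.

In a flat state we may also exchange two consecutive wires of one type by three crossings, $x\,y\,x'\to x'\,y\,x$. Such a \emph{forced exchange} adds at most an absolute constant to the cost and to the number of irregular crossings.

\begin{proposition}\label{prop:strip}
For every $\varepsilon>0$ there are $r,s\ge1$ and a strip with $s$ wires of each type per period that has the following properties.
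\begin{itemize}
\item[(S1)] It begins with the row of crossings of a flat state of offset $0$ and ends with the row of a flat state of offset $rs$. Within each type, its effect is to reverse every \emph{block} of wires with numbers $js+1,\ldots,js+s$.
\item[(S2)] The number of horizontal lines other than $\ell_\infty$ is congruent to $rs$ modulo $2$.
\item[(S3)] A period has at most $\varepsilon s$ irregular crossings and costs at most $(\frac43+\varepsilon)2s$.
\end{itemize}
\end{proposition}

Here and below, each crossing of the first or last row is credited with one triangle outside the strip.

\subsection{The starting strip}

\begin{lemma}\label{lem:core}
For every $g\ge2$ there is a strip with three horizontal lines and $c=6g+2$ wires of each type per period that begins and ends in flat states. Its change of offset is even, all its crossings are regular, and a period costs $16g+O(1)$. Each period contains, in each type, an \emph{isolated} wire, which crosses no wire of its own type.
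\end{lemma}

\begin{proof}
Along $\ell_\infty$ a period reads
\[
X_1,\ldots,X_g,\ \alpha,\beta,\ Y_1,\ldots,Y_g,\ \beta',\alpha'.
\]
Here $\alpha,\alpha'$ are $a$-wires, $\beta,\beta'$ are $b$-wires, and each $X_i$ or $Y_i$ is a \emph{cluster} of six wires labeled $0,\ldots,5$:
\[
\begin{array}{cccc}
\toprule
\text{cluster}&\text{order on }\ell_\infty&\text{type }a&\text{type }b\\ \midrule
X&452301&0,1,2,3&4,5\\
Y&103254&0,1&2,3,4,5\\ \bottomrule
\end{array}
\]
Replacing each label $k$ by $5-k$ and exchanging the types interchanges the two rows. We describe the half below $\ell_\infty$, which has one horizontal line $\ell$. The upper half is its mirror image in $\ell_\infty$, shifted by half a period, with the types exchanged. Write $k_i$ for wire $k$ of $X_i$ and $k'_i$ for wire $k$ of $Y_i$.

\emph{The clusters $Y$.} Each of them passes through the orders
\[
\begin{gathered}
103254\to130524\to135024\to153204\to513240\\
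\xrightarrow{\ \ell\ }531420\to534120\to543210 .
\end{gathered}
\]
The two crossings of the marked step lie on $\ell$ and are triple points. This creates the triangles
\[
035,\quad025,\quad135,\quad024,\quad15\ell,\quad04\ell,\quad14\ell,\quad134,\quad124 .
\]
(These are the lines $R,L_4,L_3,L_6,L_5,L_2$ of the starting arrangement of~\cite{pu}, with $\ell=L_1$.) Next $0'_i$ crosses $5'_{i+1}$ for $i<g$, forming a triangle with $\ell$. The order is now
\[
5'_1\,(4'_1,3'_1)(2'_1,1'_1)(5'_2,0'_1)\cdots(4'_g,3'_g)(2'_g,1'_g)\,0'_g .
\]
Once later moves close these pairs, the crossings $03$ and $25$ cost $1$ each, the triple points cost $2$ each, the crossing $14$ costs $-1$, and the others cost nothing. The total is $5$ per cluster, up to $O(1)$ at the ends of the run.

\emph{The clusters $X$.} Three crossings, of cost $1$ each, give the pairs $(5,4)(3,2)(1,0)$. Apply K to $(1_i,0_i)(5_{i+1},4_{i+1})$ for $i<g$. Then let $\ell$ pass as in a move H, omitting the crossings at the two ends of the run. The order becomes
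\[
5_1\,4_1\,3_1\,(5_2,2_1)(4_2,1_1)(3_2,0_1)\cdots(5_g,2_{g-1})(4_g,1_{g-1})(3_g,0_{g-1})\,2_g\,1_g\,0_g .
\]

\emph{The junctions.} Below $\ell$, move $b$-wires to the left across $a$-wires so that
\begin{align*}
2_g\,1_g\,0_g\,\alpha\,\beta\,5'_1&\ \to\ (\beta,2_g)(5'_1,1_g)(0_g,\alpha),\\
0'_g\,\beta'\,\alpha'\,5_1\,4_1\,3_1&\ \to\ (\beta',0'_g)(5_1,\alpha')(4_1,3_1).
\end{align*}
This costs $O(1)$ per period. A period now has $g$ pairs of types $(a,a)$, namely $(3_{i+1},0_i)$ and $(0_g,\alpha)$. To their right it has the $g$ pairs $(4'_i,3'_i)$ of types $(b,b)$. All other pairs have types $(b,a)$.

\emph{Flattening.} Take the rightmost pair $(a',f)$ of types $(a,a)$ in the period. Move it to the right by moves K of the form
\[
(a',f)(b,a)\to(b,a')(a,f)
\]
until it meets a pair of types $(b,b)$, and finish with
\[
(a',f)(b,b')\to(b,a')(b',f).
\]
After $g$ such runs the state is flat.

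By inspection, all crossings of different types are regular, and so are their mirror images. Two wires of one cluster cross once in the whole strip. The other crossings within a type in the lower half are those of $0_i$ with $3_{i+1}$, and those of a wire $f$ with $a$-wires that were to its right on $\ell_\infty$. No such pair crosses twice, because the wires $f=\alpha,0_{g-1},\ldots,0_1$ start in this order. In the upper half the corresponding crossings involve only $b$-wires. Hence all crossings are regular, and $\alpha'$ and $\beta$ are isolated.

Each of the $2g$ clusters costs $5$ on one side of $\ell_\infty$ and $3$ on the other. Finally, if the clusters start at even positions, then the pairs start at odd positions at both ends of the strip. So the change of offset is even.
\end{proof}

\subsection{The chain step}

The next lemma permutes the wires within the types at no cost. A long displacement in one type pays for a short one in the other.

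\begin{lemma}[chain]\label{lem:chain}
Consider a flat state with $P$ wires of each type per period. Let $0\le k<p<P$ and $q=P+k-p$, and choose one wire of each type in a period. Moves K and H lead to a flat state and have the following effect in every period.
\begin{itemize}
\item The chosen $a$-wire moves right past $p$ $a$-wires, and the last of these then moves left past $k$ more.
\item The chosen $b$-wire moves right past $k+1$ $b$-wires, and the last of these then moves left past $q-1$ more.
\end{itemize}
There are no other crossings within a type, and all crossings of different types are regular.
\end{lemma}

\begin{proof}
Call a pair of types $(b,a)$ \emph{mixed}. Use moves H to bring the chosen wires $x$, of type $a$, and $y$, of type $b$, into one pair. Apply
\[
(y,x)(y',x')\to(y',y)(x',x).
\]
Move the pair of types $(a,a)$ to the right across $p-1$ mixed pairs. In each of these moves K, the wire $x$ passes one more $a$-wire. The pair now has $p-1$ mixed pairs between it and the pair of types $(b,b)$ on its left, and $P-1-p$ between it and the one on its right.

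Next make $k$ moves H. In each of them the left wire of the pair of types $(a,a)$ passes one $a$-wire, and $y$ passes one $b$-wire. The first number of mixed pairs drops by one and the second grows by one. Since $k\le p-1$, the first is positive before each move, so no $b$-wire crosses an $a$-wire from the left.

The second number is now $q-1$. Move the pair of types $(b,b)$ to the left across these mixed pairs by moves $(b,a)(z,y)\to(z,b)(y,a)$. One more move K, applied to the two unmixed pairs, gives a flat state.
\end{proof}

For $k=0$, an $a$-wire moves $p$ places to the right and a $b$-wire moves $q$ places to the left, where $p+q=P$.

\subsection{Reversing the blocks}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
We continue the strip of Lemma~\ref{lem:core} downwards. Choose $g$, $t$ and $Q$ in this order, each large in terms of $\varepsilon$ and the previous ones. Put $P=tc$ and $s=QP$.

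In each type, call every $t$-th isolated wire a \emph{carrier}, and the $P-1$ wires between consecutive carriers a \emph{group}. Let $D_a$ and $D_b$ be the numbers of uncrossed pairs of wires in a group of type $a$ and $b$, respectively.

\emph{Step 1. We make $D_a+D_b\equiv2\pmod P$.} The isolated wires of a group occupy its positions $c,2c,\ldots,P-c$. For $1\le j\le t-3$, apply Lemma~\ref{lem:chain} with
\[
p=P-2c,\qquad k=jc-1,\qquad q=k+2c
\]
to the $a$-wire in position $c$ and the $b$-wire in position $P-c-jc$. The four moving wires were isolated and stay inside their groups, so all crossings are regular. The sum $D_a+D_b$ drops by $p+q+2k=P+3jc-3$. A suitable $j$, followed by fewer than $3c$ forced exchanges of uncrossed neighbors per group, gives the congruence.

From now on $D_a$ and $D_b$ denote the values after this step. Both are $(\frac12+o(1))P^2$ as $t\to\infty$.

\emph{Step 2. We reverse the groups.} An $a$-group that is not yet reversed has two consecutive uncrossed wires. A chain with $k=0$, $p=1$, $q=P-1$ exchanges them and moves every $b$-carrier to the left past one group. After $D_a$ such chains the $a$-groups are reversed.

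In the same way, $D_b$ chains with $p=P-1$, $q=1$ reverse the $b$-groups and move every $a$-carrier to the right past $D_b$ groups. All these crossings are regular.

\emph{Step 3. We move the carriers to the ends of the blocks.} Form blocks of $Q$ carriers and $Q$ groups, whose orders at the top of the strip are
\[
x_1G_1x_2G_2\cdots x_QG_Q\quad(\text{type }a),\qquad
G'_1y_1G'_2y_2\cdots G'_Qy_Q\quad(\text{type }b).
\]
Now $x_i$ stands just before $G_{i+D_b}$, and $y_i$ just after $G'_{i-D_a}$. By forced exchanges, return the carriers that have left their block to its nearest end, keeping their order. This takes $O_P(1)$ exchanges per block.

We want $x_1,x_2,\ldots$ in turn to move right past all larger wires on their right in the block, and $y_1,y_2,\ldots$ in turn to move to the left end of the block. The lengths of these runs are, respectively,
\begin{align*}
\lambda_i&=(Q-i)P-(D_b-1)(P-1)&&(i\le Q-D_b+1),\\
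\mu_i&=(i-1)P-(D_a-1)(P-1)&&(i\ge D_a).
\end{align*}
By Step 1, the number $\delta=1+(D_a+D_b-2)(P-1)/P$ is an integer, and $\delta\ge\max(D_a,D_b)$. For $1\le i\le Q-\delta$ we have
\[
\lambda_i+\mu_{i+\delta}=QP=s .
\]
So the runs of $x_i$ and $y_{i+\delta}$ are made by one chain of period $s$. The first $\delta$ runs of type $b$ and the last $\delta$ runs of type $a$ have total length $O_P(1)$, and we make them by forced exchanges. The blocks now read
\[
G_1\cdots G_Q\,x_Q\cdots x_1,\qquad y_Q\cdots y_1\,G'_1\cdots G'_Q .
\]

\emph{Step 4. We reverse the blocks.} For $i=1,\ldots,Q-1$, move the wires of $G_i$ one at a time, starting from the right, past the $(Q-i)P$ wires of
\[
G_{i+1},\ldots,G_Q,\ x_Q,\ldots,x_{i+1}.
\]
At the same time move the wires of $G'_{i+1}$, starting from the left, past the $iP$ wires of
\[
G'_1,\ldots,G'_i,\ y_1,\ldots,y_i .
\]
The two lengths add up to $s$, so this takes $P-1$ chains for each $i$. All crossings made by chains in Steps 3 and 4 are regular. At the end every block is reversed.

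Add moves H at the top and at the bottom to align the blocks of the two types. This gives (S1). Each move H adds one horizontal line and shifts the pairs by one position, while moves K and forced exchanges do neither. Together with Lemma~\ref{lem:core}, this gives (S2).

A period contains $O(cQ)+O_P(1)$ forced exchanges, and they are the only source of irregular crossings. Its cost is
\[
(16g+O(1))\frac{s}{6g+2}+O\Bigl(\frac st\Bigr)+O_P(1).
\]
This gives (S3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:series}}

We need a base arrangement and a way to remove repeated crossings.

\begin{lemma}\label{lem:base}
Fix $r$. For infinitely many $N$ there is a simple projective arrangement of $2N$ pseudolines with two opposite triangles at every vertex and with the following property. In some rectangle, $r$ of the pseudolines are the horizontal lines of $r$ consecutive moves H on a flat state, and all but $O_r(1)$ of the others meet the rectangle in exactly one wire.
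\end{lemma}

\begin{proof}
For $N=2^k+1$ there is a simple affine arrangement $\mathcal D$ of $N$ pseudolines with $N(N-2)/3$ triangles~\cite{fr,bbl}. Every second unbounded face of such an arrangement is a wedge bounded by two rays~\cite[Lemma~2.3]{pub}.

Take the tangents $M_i$ to the unit circle at the angles $2\pi i/N$, and the lines $L_k$ through the origin at the angles $\pi(k+\frac12)/N$, with indices modulo $N$. Replace a neighborhood of the origin by a copy of $\mathcal D$ whose wedges open towards the points of tangency.

The point $M_i\cap M_j$ lies in the direction $\pi(i+j)/N$. It therefore forms a triangle with each of $L_{i+j-1}$ and $L_{i+j}$. The tangents also close the $N$ wedges. In total there are
\[
N(N-1)+N+\frac{N(N-2)}3=\frac{2N(2N-1)}3
\]
triangles. No two of them share a side, so every vertex has two opposite ones.

Along $M_i$ the crossings come in the cyclic order
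\[
L_{2i},\ M_{i+1},\ L_{2i+1},\ M_{i+2},\ \ldots,\ M_{i-1},\ L_{2i-1}.
\]
Between $M_i$ and $M_{i+1}$, the line $M_j$ crosses $L_{i+j}$. Thus, away from their points of tangency, $M_1,\ldots,M_r$ are the horizontal lines of $r$ moves H, with the other $M_j$ of one type and the $L_k$ of the other.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $n$ simple arcs in a disk join distinct pairs of antipodal boundary points and cross transversally, in vertices of multiplicity at most $3$. Suppose that they have total cost $\Phi$ and $\binom n2+2k$ crossings, a triple point counting as three. Then some arrangement of $n$ pseudolines has $w+n\le\Phi+O(k)$, with an absolute constant.
\end{lemma}

\begin{proof}
Open every triple point into a small triangle. Any two arcs cross an odd number of times. If they cross more than once, they bound a bigon whose sides contain no other common point of the two. Exchange these sides and pull the arcs apart at the two corners. The arcs stay simple and keep their endpoints, and exactly two crossings disappear.

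After $k$ steps we have an arrangement. Collapse again the small triangles whose three vertices have survived. Each removed crossing has destroyed only a bounded number of the original triangles.
\end{proof}

Fix the strip of Proposition~\ref{prop:strip}, and take the arrangement of Lemma~\ref{lem:base} for the same $r$. Below, $O(1)$ may depend on the strip but not on $N$.

\emph{Subdivision.} Choose a point in every non-triangular face. Through each vertex, join the points of its two non-triangular faces. This divides the projective plane into triangular cells, and the triangles of the arrangement are the medial triangles of the cells. Subdivide each cell into $s^2$ triangles in the standard way, and replace the arrangement by the medial triangles of the small cells.

Every pseudoline becomes a \emph{bundle} of $s$ parallel strands, and every vertex still has two triangles. Two strands of different bundles cross exactly once, within the two cells at the old crossing. The rectangle now contains $rs$ moves H between flat states, whose blocks are the bundles.

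\emph{Insertion.} Delete the $r$ horizontal bundles. Inside the rectangle, replace the bundles that run from top to bottom by the corresponding wires of our strip, drawn with $\ell_\infty$ on $M_1$. By (S1) the ends match. A projective pseudoline is one-sided, so one turn around it reverses its bundle. The strip reverses the bundle again, and hence every strand closes up after one turn.

Only $O(1)$ bundles remain. Keep them in place, and close up their strands by reversing each bundle at one spot off $M_1$. Close $\ell_\infty$ along $M_1$, and close the other horizontal lines by arcs that run beside $M_1$ and cross it once. These changes, including those at the two ends of the rectangle, affect $O(1)$ vertices.

Every curve now crosses $\ell_\infty$ once. Cutting along $\ell_\infty$ leaves $n=(2N-r)s+h$ arcs in a disk, where $h$ is the number of horizontal lines other than $\ell_\infty$. By (S2), $n$ is even.

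\emph{Counting.} We have used at most $n/2s$ periods of the strip, and outside it all but $O(1)$ vertices cost nothing. By (S3),
\[
\Phi\le\left(\tfrac43+\varepsilon\right)n+O(1).
\]
Apart from $O(1)$ crossings in total, two curves cross at most once outside the strip and at most $1+2i$ times inside it, where $i$ is the number of their irregular crossings. They cross an odd number of times. So the total number of crossings is at most $\binom n2+\varepsilon n+O(1)$.

Lemma~\ref{lem:repair} gives an arrangement with $w\le n/3+C\varepsilon n+O(1)$ for an absolute constant $C$. Since $\varepsilon$ and $N$ are arbitrary, the theorem follows. \qed

\section{Multiple points and the upper bound}\label{sec:bound}

\begin{theorem}\label{thm:bound}
Every arrangement of an even number $n\ge4$ of pseudolines, with vertices of any multiplicity, satisfies
\[
a_3\le\frac{n\left(n-\frac73\right)}3 .
\]
\end{theorem}

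We first write $12w$ as a sum of nonnegative terms. We then show by discharging that these terms pay $4$ for every pseudoline.

\subsection{A nonnegative segment balance}

An \emph{edge} is a bounded segment or a ray of the arrangement. It is \emph{empty}, \emph{single} or \emph{double} if it is a side of $0$, $1$ or $2$ triangles. Bounded empty edges are \emph{unused}. Let $u$ and $d$ be the numbers of unused and double edges.

A double edge has a multiple endpoint, since otherwise the two pseudolines crossing it at its ends would meet twice. It is a \emph{leg} if its other endpoint is simple. The equalities
\[
3a_3=\sum_vm(v)-n-u+d,\qquad\sum_vm(v)(m(v)-1)=n(n-1)
\]
give the balance of~\cite{pu}:
\begin{equation}\label{eq:balance}
w=u-d+\sum_vm(v)(m(v)-2).
\end{equation}

A \emph{flag} $(T,p,y)$ consists of a triangle $T$, a vertex $p$ of $T$, and a pseudoline $y$ through $p$ that contains no side of $T$. Let $x$ be the pseudoline of the side opposite $p$. The two sides of $T$ at $p$ are the \emph{exits} of the flag. An exit that is a single edge is \emph{blocked}. A double exit $pq$, whose other triangle is $T'=pqz$, is classified as follows:
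\[
\begin{array}{lll}
\toprule
&pz\subset y&pz\not\subset y\\ \midrule
q\text{ simple}&\text{\emph{closing}, with }z=x\cap y&\text{linked to }(T',p,y)\\
q\text{ multiple}&\text{linked to }(T',q,x)&\text{\emph{blocked}}\\ \bottomrule
\end{array}
\]
Links are symmetric and preserve the unordered pair $\{x,y\}$. We call a connected component of linked flags a \emph{track}.

\begin{lemma}\label{lem:track}
Every track is a path with at most one closing end. In particular, two legs at a triple point are never sides of the same triangle.
\end{lemma}

\begin{proof}
Each exit joins a point of $x$ to a point of $y$, both different from $o=x\cap y$. So the triangles of a track lie in one of the four regions cut out by $x$ and $y$, and in this region each exit separates $o$ from infinity.

A triangle lies between its two exits: an inner one, facing $o$, and an outer one. A link joins an inner exit to an outer one, so the exits of a track are strictly nested. A closing exit is inner, which proves the first claim. Two legs as in the second claim would be two closing exits of one flag.
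\end{proof}

For an edge $e$ at a multiple vertex $p$ of multiplicity $m$, put
\[
f(p,e)=\begin{cases}
6(m-2),&e\text{ empty},\\
3(m-2),&e\text{ single},\\
6(m-3),&e\text{ a leg},\\
0,&e\text{ any other double edge}.
\end{cases}
\]

\begin{proposition}\label{prop:identity}
For any $n\ge3$, let $\kappa$ be the number of tracks with two blocked ends. Then
\begin{equation}\label{eq:identity}
12w=12u+6\kappa+\sum_{p,e}f(p,e).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:balance} by $12$. Assign $6(m-2)$ to each of the $2m$ edges at a multiple vertex, and divide the term $-12$ of each double edge equally among its multiple endpoints. By Lemma~\ref{lem:track}, we may add
\[
3\bigl(\#\{\text{closing exits}\}+2\kappa-\#\{\text{blocked exits}\}\bigr)=0 .
\]
For the flags at $p$, a single edge gives $m-2$ blocked exits, a leg gives two closing exits and no blocked ones, and any other double edge gives $2(m-3)$ blocked exits. Collecting the terms gives $f(p,e)$ in each case.
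\end{proof}

In particular, $w\ge u$. If the only multiple vertices are $t_3$ triple points, this is the inequality $d\le3t_3$ left open in~\cite[Section~5.2]{pu}.

\subsection{Breaks}

Let $n\ge4$ be even. Take an arrangement with the most triangles and, subject to this, the most vertices. Then not all pseudolines are concurrent. Opening a triple point creates one triangle and adds a side to three alternate sectors of our choice. Hence, as in~\cite{r96}:
\begin{itemize}
\item[(R)] at a triple point, each triple of alternate sectors contains at most one face that is not a triangle.
\end{itemize}

Color the faces black and white as on a checkerboard. Give each single edge the color of its triangle.

Following~\cite{bbl}, choose a side of each pseudoline $\ell$ with this property: if an extreme vertex of $\ell$ is simple, then the other pseudoline through it has a bounded edge there on the chosen side. If both extreme vertices are simple, take the side where the two other pseudolines meet. If only one is simple, take a side where the other pseudoline has a further vertex.

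Give each ray of $\ell$ the color of its adjacent face on the side that was \emph{not} chosen. These two faces are separated by $n-1$ pseudolines, so the two rays have different colors.

A vertex is \emph{calm} if it is simple and has no double edge. We \emph{mark} all rays, all single edges with two simple endpoints, and all single edges with a calm endpoint.

Two successive marked edges of a pseudoline form a \emph{break}, unless they have the same color and share a simple vertex. A break between edges of the same color is a \emph{return}; let $\rho$ be the number of returns. Every pseudoline has a break that is not a return.

For each break, \emph{charge} $2$ units to each of its two marked edges, at the endpoint facing the other edge. The total charge is at least $4n+4\rho$. By \eqref{eq:identity}, it suffices to pay all charges from the following funds:
\begin{itemize}
\item $6$ at each end of each unused edge;
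\item $f(p,e)$ for each edge at a multiple vertex;
\item $6$ for each track with two blocked ends;
\item $4$ for each return.
\end{itemize}

\subsection{Local payments}

\emph{Multiple vertices.} A marked edge $e$ pays its charge at a multiple vertex $p$ from $f(p,e)$. Afterwards an empty edge keeps at least $4$, and a marked single edge keeps at least $1$. A single edge with two multiple endpoints is unmarked and holds at least $6$. We divide this into three \emph{shares} of $2$, one for each vertex of its triangle.

\emph{Calm vertices.} At a vertex with two opposite triangles there is no charge. At a vertex with no triangle only rays are charged, and each ray is opposite an unused edge, which pays for it.

Suppose there is one triangle. Each of the two pseudolines then has a marked single edge opposite an empty one. If the empty edge is unused, the charge on this pseudoline is $2$. If it is a ray, the charge is $0$ when the triangle is on the chosen side. Otherwise the charge is $4$, and the other pseudoline has an unused edge at the vertex. So the total is at most $6$, and it is $0$ unless an unused edge is there to pay it.

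\emph{Other simple vertices.} A simple vertex with four triangles has no charge. Three kinds of vertices $v$ remain.
\begin{itemize}
\item A \emph{tip} has two adjacent triangles and a ray, which is charged $2$.
\item A \emph{fork} has two adjacent triangles and an unused edge, which gives it $6$.
\item A \emph{fan} has three triangles. If $vp$ and $vp'$ are its double edges, then $pp'$ is its \emph{base}. If the base is single, $v$ takes its share.
\end{itemize}
Each such $v$ has two \emph{flanks}, that is, triangles $vpr$ with $vp$ double and $vr$ single. Every leg $vp$ gives $f(p,vp)$ to $v$; this is at least $6$ if $m(p)\ge4$. There are three kinds of flanks.
\begin{itemize}
\item \emph{Rich}: $r$ is multiple. The edge $vr$ is unmarked and gives $f(r,vr)\ge3$ to $v$.
\item \emph{Heavy}: $r$ is simple and $m(p)\ge4$. The edge $vr$ is charged $2$ at $v$.
\item \emph{Poor}: $r$ is simple and $m(p)=3$. Again $vr$ is charged $2$ at $v$. By Lemma~\ref{lem:track}, $pr$ is single. So $r$ is calm and $pr$ is marked, and it gives its remaining unit to $v$.
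\end{itemize}
The resulting balance of $v$, not counting the share of a base, is at least as follows:
\[
\begin{array}{lrrr}
\toprule
\text{flanks}&\text{tip}&\text{fan}&\text{fork}\\ \midrule
\text{poor, poor}&-4&-2&4\\
\text{poor, rich}&0&2&8\\
\text{poor, heavy}&\text{--}&3&\text{--}\\
\text{rich, rich}&4&6&12\\
\text{rich, heavy}&5&7&13\\
\text{heavy, heavy}&0&8&8\\ \bottomrule
\end{array}
\]
Thus only two kinds of vertices are in debt, and we call them \emph{needy}. They are a tip with two poor flanks, which lacks $4$, and a fan with two poor flanks and a double base, which lacks $2$.

Two further kinds are called \emph{tight}. They are a tip with a poor flank and a rich flank whose vertex $r$ is triple, and a fan with two poor flanks and a single base.

\begin{lemma}\label{lem:spare}
A tip, fan or fork that is neither needy nor tight can pay $2$ for each of its poor flanks and $2$ for each of its rich flanks with $m(r)=3$. The only exception is a fan with a poor and a rich flank whose base is double and joins two triple points. Such a fan can pay for the rich flank.
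\end{lemma}

\begin{proof}
Only the row ``poor, rich'' of the table needs comment. A tip in this row that is not tight has $m(r)\ge4$. Its balance is then at least $3$, and it has only the poor flank to pay for. A fan in this row that is not the exception receives at least $2$ more, from its base or from a leg.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

We show that each flank of a needy tip, and at least one flank of a needy fan, can collect $2$ units.

Let $vpr$ be a flank of a needy vertex $v$. List the edges at the triple point $p$ in cyclic order as
\[
e_1=pr,\quad e_2=pv,\quad e_3,\quad e_4=ps,\quad e_5=pb,\quad e_6,
\]
and let sector $i$ lie between $e_i$ and $e_{i+1}$. Sectors 1 and 2 are triangles and sector 6 is not. By (R), sector 4 is a triangle $psb$.

If $v$ is a tip, then $e_3$ is marked and sector 3 is not a triangle, so sector 5 is one. If $v$ is a fan, then $e_3=pp'$ is its base and sector 3 is a triangle $pp's$. When sector 5 is a triangle, we write $e_6=pc$. In this case $e_6$ is single and, together with $p$, determines the flank, so the requests below are not repeated.

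\smallskip
\emph{Case (a): sector 5 is not a triangle.} The edge $e_6$ is empty. It has kept $4$ units, enough for one flank on each side.

\smallskip
\emph{Case (b): $c$ is multiple.} Take the share of $p$ in the edge $pc$.

\smallskip
\emph{Case (c): $c$ is simple and $bc$ is double.} Then $cbp$ is a rich flank of $c$. By Lemma~\ref{lem:spare}, $c$ pays unless it is a tight tip.

Suppose it is, and let $cbz$ be its poor flank. The edge $cz$ continues $pc$. It is marked, and its color is opposite to that of sector 5. If $v$ is a tip, then $e_3$ has the color of sector 2, so $e_3$ and $cz$ form a return, which pays. If $v$ is a fan, we say that the flank \emph{fails}.

\smallskip
In the remaining cases $c$ is simple and $bc$ is single, so $c$ is calm.

\smallskip
\emph{Case (d): $b$ is multiple.} If $v$ is a tip, the flag of $psb$ at $p$ is linked to a flag of $pbc$ at $b$. These two flags form a track with the blocked ends $ps$ and $bc$. It can be requested only once from each end, so it pays.

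If $v$ is a fan, take the units kept by $pc$ and $bc$. They have not been given to a poor flank, since $p$ and $b$ are both multiple. A conflict arises only if a needy fan $v'$ requests the same two units at $b$.

In that case $vp$, $pb$, $bv'$ are consecutive double edges of one pseudoline. The edges before and after them are marked, because they belong to poor flanks of $v$ and $v'$. Both have the color of $pbc$: the two flanks of a fan have the same color, and so do sectors 1 and 5. These edges form a return, which pays both $v$ and $v'$.

\smallskip
\emph{Case (e): $b$ is simple.} Then $bpc$ is a poor flank of $b$. We first show that $s$ is multiple. If $v$ is a fan, then $ps$ is double and this follows from Lemma~\ref{lem:track}. If $v$ is a tip, then $b$ is not a tip, since otherwise the pseudoline $vpb$ would cross only four others and $n$ would be $5$. So $b$ is a fork, which pays by Lemma~\ref{lem:spare} and needs no further discussion, or a fan. In the latter case $bs$ is a leg, and again $s$ is multiple.

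Suppose $v$ is a tip and $b$ is a fan. Its base $ps$ is single, so $b$ pays unless it is tight. If $b$ is tight, take the share of $s$ in the edge $ps$, provided it is not requested under case (b).

If it is requested, the request comes from a flank at $s$ whose edges $e_6,e_5$ are $sp,sb$. Its edge $e_4$ lies in a poor flank of $b$ and is single, so the request comes from a needy tip. Then the edge opposite $sp$ at $s$ is marked, as is $e_1$ at $p$. Both have the color opposite to that of $psb$. They form a return, which pays one flank at $p$ and one at $s$.

Suppose now that $v$ is a fan. The pseudoline $p's$ meets the pseudoline $pv$ at the third vertex of the flank $vp'$ of $v$, which lies beyond $v$. If $b$ is a fan and $s$ is triple, then the third triangle of $b$ makes these two pseudolines meet again beyond $b$. So if $b$ is a fan, then $m(s)\ge4$ and $b$ pays by Lemma~\ref{lem:spare}. A fork also pays. If $b$ is a tip, its other flank $bps$ is rich, and $b$ pays unless it is tight, that is, unless $s$ is triple. In this last case the flank \emph{fails}.

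\smallskip
It remains to consider a needy fan $v$ both of whose flanks fail. They have the same vertex $s$. We use primes for the other vertices of the second flank.

If both fail in case (c), then $cz$ and $c'z'$ are marked edges of the same color on the pseudoline $pp'$. The three edges between them are unmarked. So they form a return, which pays $v$.

Otherwise one flank fails in case (e), and $s$ is triple. For either kind of failure, the pseudoline $sb$ meets the pseudoline $pp'$ beyond $p$. In case (e) they meet at $c$. In case (c) they meet at $z$, since $bs,bp,bc,bz$ are consecutive edges at the triple point $b$. Likewise $sb'$ meets $pp'$ beyond $p'$. But $sb,sp,sp',sb'$ are consecutive edges at $s$, so $sb$ and $sb'$ lie on one pseudoline. It crosses $pp'$ twice, a contradiction.

We have used four kinds of returns. Their unmarked edges are, respectively, one single edge with a simple endpoint, three double edges, one single edge with two multiple endpoints, and a double edge between two single ones. So no return is of two kinds, and each pays at most twice.

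All charges are paid. Hence $12w+4\rho\ge4n+4\rho$, that is, $w\ge n/3$. \qed

\begin{corollary}\label{cor:kobon}
The following values hold for lines and for pseudolines, with vertices of any multiplicity:
\[
\begin{array}{c|cccccccc}
n&4&6&8&10&12&14&16&20\\ \hline
K(n)=\Kps(n)&2&7&15&25&38&54&72&117
\end{array}
\]
\end{corollary}

\begin{proof}
The entries equal $\lfloor n(n-7/3)/3\rfloor$. Straight line arrangements attaining them are listed in~\cite[Theorem~1.4]{bbl} for $n=4,16$, and are given in~\cite{pu} for the other values.
\end{proof}

The entries for $6\le n\le14$ were obtained in~\cite{pu} by exhaustive search. For $n=16$ and $n=20$ the upper bounds appear to be new.

\section{Discussion}

\subsection{Our results}

Theorems~\ref{thm:series} and~\ref{thm:bound} together prove \eqref{eq:main}. The best constant $\gamma$ in a bound $a_3\le n(n-\gamma)/3$ for even $n$ is therefore $5/2$ for simple pseudoline arrangements and $7/3$ for arbitrary ones. Our construction has only simple and triple points, so higher multiplicities give no gain at the linear order.

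\subsection{Future work}

Three questions remain open.

First, we obtain only an infinite sequence of even $n$, all of them very large. We do not know whether the lower limit in \eqref{eq:main} is a limit, or where \eqref{eq:conj} first fails. By Corollary~\ref{cor:kobon}, the smallest candidate is $n=18$, where the maximum is $93$ or $94$.

Second, we do not know whether the term $o(n)$ in the construction can be made bounded.

Third, we have not improved the straight line series of~\cite{pu}. For straight lines the analogue of the lower limit \eqref{eq:main} now lies between $1/3$ and $1/2$, and \eqref{eq:conj} may still hold.

\end{document}
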